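\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\hilb}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\K}{K\"ahler}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Berezin quantization: an elementary proof]
{An elementary proof that homogeneous bounded domains admit a Berezin quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D50; 53C55; 32M10}
\keywords{Berezin quantization; homogeneous bounded domain; balanced metric; Calabi's diastasis; Bergman kernel}

\begin{abstract}
We prove the theorem of Loi and Mossa on the Berezin quantization of homogeneous bounded domains by comparing the diastasis of the given metric with that of the Bergman metric. No structure theory and no representation theory is used.
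\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a real analytic \K\ metric on a domain $\Omega\subset\C^n$, with \K\ form $\omega=\frac i2\partial\bar\partial\Phi$. For $\lambda>0$ let $\hilb_\lambda$ be the Hilbert space of holomorphic functions in $L^2(\Omega,e^{-\lambda\Phi}\frac{\omega^n}{n!})$, and let $K_\lambda(x,\bar y)$ be its reproducing kernel. Near the diagonal, $\Phi$ has a sesquianalytic extension $\Phi(x,\bar y)$, and Calabi's \emph{diastasis} \cite{Ca} is
\[
D_g(x,y)=\Phi(x,\bar x)+\Phi(y,\bar y)-\Phi(x,\bar y)-\Phi(y,\bar x).
\]
Berezin's method \cite{Be,En} quantizes $(\Omega,\omega)$ as soon as two conditions hold:
\begin{enumerate}
\item for every large $\lambda$ the metric $\lambda g$ is \emph{balanced}, that is, Rawnsley's function $\varepsilon_{\lambda g}(x)=e^{-\lambda\Phi(x)}K_\lambda(x,\bar x)$ (see \cite{Ra,CGR}) is a positive constant;
\item $e^{-D_g}$ extends to $\Omega\times\Omega$, where it is at most $1$, with equality exactly on the diagonal.
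\end{enumerate}

We call $(\Omega,g)$ a \emph{homogeneous bounded domain} if $\Omega$ is bounded and the holomorphic isometries of the \K\ metric $g$ act transitively. The metric need not be a multiple of the Bergman metric $g_B$. Our purpose is to give an elementary proof of the following result.

\begin{thm}[Loi--Mossa \cite{LM12}]\label{main}
Every homogeneous bounded domain $(\Omega,g)$ has a global \K\ potential and satisfies {\rm(1)} and {\rm(2)}. Hence it admits a Berezin quantization.
\end{thm}

The main difficulty is to show that $\hilb_\lambda\ne\{0\}$. In \cite{LM12} this is done by an argument due to Ishi, which combines Dorfmeister's simply transitive split solvable group \cite{Do}, the root decomposition of its Lie algebra, and the Rossi--Vergne theorem on holomorphically induced representations \cite{RV}. Condition (2) is then derived from an injectivity theorem of Di Scala, Ishi and Loi \cite{DIL}, which depends on the Dorfmeister--Nakajima solution of the fundamental conjecture \cite{DN}. The later proof in \cite{LM15} covers all contractible homogeneous \K\ manifolds. It quotes the nonvanishing from Rosenberg and Vergne \cite{RoV} and again uses \cite{DIL,DN}.

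Here both conditions come from a single inequality:
\[
\lambda g\ge g_B\quad\Longrightarrow\quad \lambda D_g\ge D_{g_B}.
\]
Its proof uses calculus and the basic properties of the Bergman kernel. The point is that every critical point of the diastasis of a homogeneous metric is a nondegenerate minimum. We do not even assume that $\Omega$ is simply connected \cite{VGP} or that its Bergman kernel has no zeros (see \cite{IK}). These known facts, usually obtained from the Siegel realization, come out of the argument.

Some of the ideas are borrowed. The Hessian computation in Lemma \ref{key} is a variant of the convexity principle of Kempf and Ness \cite{KN}, and Lemma \ref{flow} is standard Morse theory. The decay in Step 1 below is Kobayashi's condition \cite{Ko} in the homogeneous case. The invariance of $\varepsilon_{\lambda g}$ is proved as in \cite{LM12}, and the link between balanced metrics and the integrability of $e^{-\lambda D_g}$ is due to Mossa \cite{Mo}.

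Section \ref{bal} proves the inequality and deduces condition (1). Section \ref{quant} recalls Berezin's criterion and finishes the proof of Theorem \ref{main}.

\section{Diastasis and balanced metrics on homogeneous bounded domains}\label{bal}

Let $(\Omega,g)$ be a homogeneous bounded domain and $G$ its group of holomorphic isometries. By H. Cartan's theorem $G$ is a Lie group acting real analytically, so $G$-invariant metrics are real analytic. Being homogeneous, they are also complete. We write $K(x,\bar y)$ for the unweighted Bergman kernel of $\Omega$, so that $g_B$ is the $G$-invariant metric with potential $\log K(z,\bar z)$.

Fix any point $p\in\Omega$, and let $\Lambda>0$ be the least number such that $\Lambda g\ge g_B$ at $p$. By invariance, $\Lambda g\ge g_B$ everywhere.

For a real analytic \K\ metric $h$, the germ $D_h(p,\cdot)$ is the unique potential whose power series at $p$ has no purely holomorphic and no purely antiholomorphic terms. Thus it depends linearly on $h$, and it vanishes at $p$ together with its differential. By the identity principle, any real analytic extension of it to a connected open set is again a potential. For $g_B$ we have the extension
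\[
b(z)=\log\frac{K(z,\bar z)K(p,\bar p)}{|K(z,\bar p)|^2},\qquad z\in U:=\{z\in\Omega: K(z,\bar p)\ne0\}.
\]
The set $U$ is connected, as the complement of a proper analytic subset.

\begin{thm}\label{comp}
The domain $\Omega$ is simply connected, $U=\Omega$, and $D_g(p,\cdot)$ extends to a real analytic potential $u$ of $g$ on $\Omega$. For every $\lambda\ge\Lambda$,
\[
\lambda u(z)\ge b(z)>0\qquad(z\ne p).
\]
\end{thm}

The proof needs two lemmas. Regard the Lie algebra $\g$ of $G$ as a space of real vector fields on $\Omega$. By transitivity there is a subspace $\m\subset\g$ which evaluation at $p$ maps isomorphically onto $T_p\Omega$. For $X\in\g$ put
\[
\xi_X=JX+X',\qquad\text{where } X'\in\m \text{ is determined by } X'_p=JX_p .
\]
The real analytic vector field $\xi_X$ depends linearly on $X$ and involves no metric. By a \emph{nondegenerate minimum} we mean a critical point with positive definite Hessian.

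\begin{lem}\label{key}
Let $h$ be a $G$-invariant \K\ metric, with \K\ form $\theta=h(J\cdot,\cdot)$. Let $u$ be a real analytic extension of $D_h(p,\cdot)$ to a connected open set $V\ni p$.
\begin{enumerate}
\item[(i)] For all $X\in\g$ we have $d(\xi_Xu)=4\,\iota_X\theta$.
\item[(ii)] If $z\in V$ and $(\xi_Xu)(z)=0$ for all $X\in\g$, then $z$ is a nondegenerate minimum of $u$. This applies in particular to every critical point of $u$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By analyticity it suffices to work near $p$, which we take as the origin. Put $d^cu=-du\circ J$, so that $dd^cu=4\theta$. The flow of $X$ preserves $J$, so Cartan's formula gives
\[
4\,\iota_X\theta=L_Xd^cu-d\big(d^cu(X)\big)=d^c(Xu)+d\big((JX)u\big).
\]
We must therefore show that $d^c(Xu)=d(X'u)$.

Since $L_X\theta=0$, the function $Xu$ is pluriharmonic, so its power series is determined by setting $\bar z=0$. Write $X=\sum_k(a_k\partial_{z_k}+\overline{a_k}\,\partial_{\bar z_k})$ with $a_k$ holomorphic. The series $u(z,\bar z)$ satisfies $u(z,0)=0$ and $du_0=0$. Hence
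\[
Xu=2\re f,\qquad f(z)=\sum_k\overline{a_k(0)}\,\frac{\partial u}{\partial\bar z_k}(z,0).
\]
Passing from $X$ to $X'$ multiplies each $a_k(0)$ by $i$, so $X'u=2\re(-if)=2\im f$. The required identity is now the Cauchy--Riemann equation for $f$.

(ii) Put $\mu_X=\xi_Xu$. These functions all vanish at $p$, and by hypothesis at $z$. For $X,Y\in\g$, part (i) gives $Y\mu_X=4\theta(X,Y)$, and therefore
\[
d\big(4\theta(X,Y)\big)=L_Y\,d\mu_X=4\,\iota_{[Y,X]}\theta=d\mu_{[Y,X]}.
\]
So $4\theta(X,Y)-\mu_{[Y,X]}$ is constant on $V$, and $\theta(X,Y)$ has the same value at $z$ as at $p$. Taking $Y=X'$ and using (i) again, we get
\begin{equation}\label{hess}
(\xi_X\xi_Xu)(z)=4\theta(X,JX)_z+4\theta(X,X')_z=4|X_z|_h^2+4|X_p|_h^2 .
\end{equation}
This is positive for $0\ne X\in\m$, which forces $\xi_X(z)\neq0$. Thus $X\mapsto\xi_X(z)$ is injective on $\m$, and by dimension it maps $\m$ onto $T_z\Omega$. The hypothesis now says that $du_z=0$, and \eqref{hess} says that the Hessian at $z$ is positive definite.
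\end{proof}

\begin{lem}\label{flow}
Let $f$ be a smooth function on a connected manifold $V$, with all sets $\{f\le c\}$ compact. Let $W$ be a smooth vector field such that $Wf<0$ except at nondegenerate minima of $f$. Then $f$ has exactly one critical point $q$, and $f>f(q)$ elsewhere. The flow $\phi_t$ of $W$ exists for all $t\ge0$, and every trajectory converges to $q$. Moreover $q$ has arbitrarily small forward invariant neighbourhoods, and $V$ is simply connected.
\end{lem}

\begin{proof}
As $f$ does not increase along trajectories, these stay in compact sets and exist for all $t\ge0$. Let $q$ be a nondegenerate minimum, and let $N_\delta$ be the component of $\{f<f(q)+\delta\}$ containing $q$. The sets $N_\delta$ are forward invariant and shrink to $q$ as $\delta\to0$.

Along any trajectory $f$ is bounded below, so $Wf\to0$ along some sequence of times. The trajectory therefore accumulates at a nondegenerate minimum $q$. It then enters every $N_\delta$, and so converges to $q$. Since $q$ is an isolated critical point, its basin equals the open set $\bigcup_{t\ge0}\phi_t^{-1}(N_\delta)$ for small $\delta$. The basins partition the connected space $V$, so there is only one. It follows that $f>f(q)$ away from $q$.

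Finally, the open sets $\phi_t^{-1}(N_\delta)$ increase with $t$ and cover $V$. Hence the flow carries any loop into a coordinate ball around $q$, where it can be contracted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
\emph{Step 1: the sets $\{b\le c\}$ are compact.} Let $F=K(\cdot,\bar p)\in L^2(\Omega)$, and let $B\subset\Omega$ be a closed Euclidean ball centred at $p$. Write $z=\gamma(p)$ with $\gamma\in G$. We have $K(z,\bar z)|\det\gamma'(p)|^2=K(p,\bar p)$. The mean value inequality for $(F\circ\gamma)\det\gamma'$ on $B$ gives
\[
\frac{|F(z)|^2}{K(z,\bar z)K(p,\bar p)}=\frac{|F(\gamma(p))\det\gamma'(p)|^2}{K(p,\bar p)^2}\le C\int_{\gamma(B)}|F|^2\,dV,
\]
where $dV$ is Lebesgue measure and $C$ is independent of $z$. The set $\gamma(B)$ lies within a fixed $g$-distance of $z$, and $g$ is complete. So the right side tends to $0$ as $z$ leaves the compact subsets of $\Omega$. The left side is continuous on $\Omega$, equals $e^{-b}$ on $U$, and vanishes off $U$. The claim follows.

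\smallskip
\emph{Step 2: $U=\Omega$, and $\Omega$ is simply connected.} Choose a basis $X_1,\dots,X_d$ of $\g$, write $\xi_j=\xi_{X_j}$, and define on $U$ the real analytic vector field
\[
W=-\sum_j(\xi_jb)\,\xi_j,\qquad\text{so that}\qquad Wb=-\sum_j(\xi_jb)^2 .
\]
By Lemma \ref{key}(ii) for $g_B$, we have $Wb<0$ except at nondegenerate minima of $b$. So Lemma \ref{flow} applies, and its critical point must be $p$. Thus $b>0$ on $U\setminus\{p\}$, the flow $\phi_t$ of $W$ converges to $p$, and $U$ is simply connected.

Suppose that $F$ has a zero. On a suitable complex line this zero is isolated, and a small circle around it is a loop in $U$ along which $F$ has nonzero winding number. This is impossible, since the loop contracts in $U$. Hence $U=\Omega$.

\smallskip
\emph{Step 3: the diastasis of $g$ extends to $\Omega$.} The $1$-forms $\iota_{X_j}\omega$ are closed. By Step 2 there are real analytic functions $\mu_j$ on $\Omega$ with $d\mu_j=4\,\iota_{X_j}\omega$ and $\mu_j(p)=0$. Put $w=-\sum_j(\xi_jb)\mu_j$.

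Let $N$ be a connected forward invariant neighbourhood of $p$ on which $u=D_g(p,\cdot)$ is defined. Lemma \ref{key}(i) gives $\xi_ju=\mu_j$ on $N$, so $Wu=w$ on $N$. For any $z\in\Omega$ choose $t\ge0$ with $\phi_t(z)\in N$, and set
\[
u(z)=u(\phi_t(z))-\int_0^t w(\phi_s(z))\,ds .
\]
Because $Wu=w$ on $N$, the right side does not depend on $t$ and agrees with the original $u$ on $N$. The same $t$ works for all nearby points, so the extension is real analytic.

\smallskip
\emph{Step 4: the inequality.} Let $\lambda\ge\Lambda$ and $v=\lambda u-b$. For every $s>0$, the function $v+sb$ extends the diastasis at $p$ of the $G$-invariant \K\ metric $(\lambda g-g_B)+sg_B$.

Fix $c>0$. The set $V=\{b<c\}$ is connected, since it flows to $p$ within itself. On $V$ consider
\[
f=v-\log(1-b/c).
\]
As $v$ is bounded on the compact set $\{b\le c\}$, the sublevel sets of $f$ are compact. Let $z$ be a critical point of $f$, and put $s=1/(c-b(z))>0$. At $z$ we have
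\[
0=df=d(v+sb),\qquad \Hess f=\Hess(v+sb)+s^2\,db\otimes db .
\]
By Lemma \ref{key}(ii), $\Hess(v+sb)$ is positive definite at $z$, and hence so is $\Hess f$. Thus Lemma \ref{flow} applies to $f$ and the vector field $-\nabla f$. Since $p$ is a critical point and $f(p)=0$, we obtain $v\ge\log(1-b/c)$ on $\{b<c\}$. Letting $c\to\infty$ gives $v\ge0$ on $\Omega$.
\end{proof}

\begin{cor}\label{balanced}
The metric $\lambda g$ is balanced for every $\lambda\ge\Lambda$.
\end{cor}

\begin{proof}
We have $\varepsilon_{\lambda g}(x)=\sup\{|s(x)|^2e^{-\lambda\Phi(x)}: s\in\hilb_\lambda,\ \|s\|\le1\}$. Since $\Omega$ is simply connected, any other potential has the form $\Phi+2\re f$ with $f$ holomorphic. Multiplication by $e^{\lambda f}$ is an isometry between the two Hilbert spaces and preserves the weighted pointwise norms. So $\varepsilon_{\lambda g}$ does not depend on the potential. Applying this to $\Phi\circ\gamma$ with $\gamma\in G$, and changing variables, gives $\varepsilon_{\lambda g}\circ\gamma=\varepsilon_{\lambda g}$. Thus $\varepsilon_{\lambda g}$ is constant, and it is positive if $\hilb_\lambda\ne\{0\}$.

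Take $\Phi=u$. Two $G$-invariant volume forms are proportional, so
\begin{equation}\label{vol}
\frac{\omega^n}{n!}=\kappa\,K(z,\bar z)\,dV
\end{equation}
for a constant $\kappa>0$. By Theorem \ref{comp} and the reproducing property of $K$,
\[
\int_\Omega e^{-\lambda u}\,\frac{\omega^n}{n!}\le\kappa\int_\Omega e^{-b}K(z,\bar z)\,dV=\kappa\int_\Omega\frac{|K(z,\bar p)|^2}{K(p,\bar p)}\,dV=\kappa .
\]
Hence $1\in\hilb_\lambda$.
\end{proof}

\begin{exmp}
For the unit disc with $g=g_B$ we have $\Lambda=1$, while $\lambda g$ is balanced exactly when $\lambda>\frac12$. So $\Lambda$ is not the optimal threshold. That threshold is expressed in \cite{LM12} through root multiplicities, and Theorem \ref{main} does not require it.
\end{exmp}

\section{Berezin's criterion and the proof of Theorem \ref{main}}\label{quant}

A \emph{Berezin quantization} of $(\Omega,\omega)$ consists of associative algebras $\mathcal A_\hbar$ of functions on $\Omega$, indexed by a set of positive numbers accumulating at $0$, together with an algebra $\mathcal A$ of families $f=(f(\hbar))$, $f(\hbar)\in\mathcal A_\hbar$, under the componentwise product $*$. Each $f\in\mathcal A$ must have a limit $\varphi(f)=\lim_{\hbar\to0}f(\hbar)\in C^\infty(\Omega)$. These limits must separate points and satisfy
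\[
\varphi(f_1*f_2)=\varphi(f_1)\varphi(f_2),\qquad
\varphi\big(\hbar^{-1}(f_1*f_2-f_2*f_1)\big)=i\{\varphi(f_1),\varphi(f_2)\}.
\]
Like the proofs in \cite{LM12,LM15}, ours passes from (1) and (2) to the quantization by Berezin's general criterion, which does not involve homogeneity.

\begin{thm}[Berezin \cite{Be}; see also Engli\v s \cite{En}]\label{berezin}
Let $\Omega\subset\C^n$ be a domain with a real analytic \K\ form $\omega=\frac i2\partial\bar\partial\Phi$. If conditions {\rm(1)} and {\rm(2)} of the Introduction hold, then $(\Omega,\omega)$ admits a Berezin quantization.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{comp} provides a global potential, and Corollary \ref{balanced} is condition (1).

The point $p$ in Theorem \ref{comp} was arbitrary, and $\Lambda$ does not depend on it. So $D_g(x,y)$ is defined for all $x,y\in\Omega$, it vanishes for $x=y$, and
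\[
D_g(x,y)\ge\Lambda^{-1}D_{g_B}(x,y)>0\qquad(x\ne y).
\]
By uniqueness of the diastasis, $D_g(\gamma(p),y)=u(\gamma^{-1}(y))$ for $\gamma\in G$. The orbit map $G\to\Omega$ has local real analytic sections, so $D_g$ is real analytic on $\Omega\times\Omega$. This proves (2), and Theorem \ref{berezin} gives the quantization.
\end{proof}

\begin{rmk}
For $\lambda\ge\Lambda$, polarizing the identity in (1) gives
\begin{equation}\label{ker}
e^{-\lambda D_g(x,y)}=\frac{|K_\lambda(x,\bar y)|^2}{K_\lambda(x,\bar x)K_\lambda(y,\bar y)}
\end{equation}
near the diagonal, and hence everywhere. So $K_\lambda$ has no zeros, and $\Phi(x,\bar y)$ itself extends to the simply connected domain $\Omega\times\Omega$. With the choice $\Phi=u\ge0$, the spaces $\hilb_\lambda$ increase with $\lambda$ and contain all polynomials for $\lambda\ge\Lambda$.
\end{rmk}

\medskip
\noindent\textbf{Final remark.}
The same bound $\Lambda$ can be reached in a few lines if one quotes two substantial theorems. By \cite{VGP}, $\Omega$ is biholomorphic to a convex domain, so it is pseudoconvex and simply connected, and $\omega$ has a global potential $\Phi$. For $\lambda\ge\Lambda$ the function $\psi=\lambda\Phi-\log K(z,\bar z)$ is plurisubharmonic, and by \eqref{vol} the space $\hilb_\lambda$ consists of the holomorphic functions in $L^2(e^{-\psi}dV)$. On a bounded pseudoconvex domain this space is nonzero by the H\"ormander--Bombieri theorem \cite[Theorem 4.4.4]{Ho}. The first paragraph of the proof of Corollary \ref{balanced} then yields (1). Since $\hilb_\lambda$ is stable under multiplication by the coordinates, the Cauchy--Schwarz inequality for the right side of \eqref{ker} is strict when $x\ne y$, which yields (2). Such $L^2$ methods also underlie the Berezin--Toeplitz quantization of much more general noncompact manifolds \cite{ILMM}. This variant leaves the existence of holomorphic functions to the $\bar\partial$ theory, whereas Section \ref{bal} exhibits them directly.

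\end{document}
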